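\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\bb}{\boldsymbol{b}}

\begin{document}

\title[Moduli components for rank 2 bundles with odd determinant]
{A uniform construction of moduli components for stable rank 2 bundles
with odd determinant on the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fontes and Jardim proved that the moduli spaces of stable rank 2 bundles on
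$\PP^3$ with $c_1=-1$ and $c_2=6,8$ have at least four irreducible components
each. We obtain all eight components, with their dimensions, from one criterion
for a family of monads to fill an open subset of the moduli space. The criterion
is checked by hand on three matrices of monomials. The proof needs no spectra,
quotient construction or computer algebra, and it does not assume the existence
of the Hartshorne and Ein components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about rank 2 bundles on $\PP^3$ is to find the irreducible
components of their moduli spaces. Write $\BB(-1,n)$ for the moduli scheme of
stable rank 2 bundles with $c_1=-1$ and $c_2=n$; here $n$ is even and positive.
For small $n$ the following is known.
\begin{itemize}
\item $\BB(-1,2)$ is irreducible \cite{HS81,M81}, and $\BB(-1,4)$ has two
components \cite{BM85}.
\item The constructions of Hartshorne \cite{H78} and Ein \cite{Ein88} give
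three components of $\BB(-1,6)$ and three of $\BB(-1,8)$.
\item Fontes and Jardim \cite[Theorems 18 and 20]{FJ21} found a fourth component
of each space, of dimension at least $45$ and at least $59$ respectively.
\item Fontes and Santos \cite{FS26} showed with Macaulay2 that the first of
these dimensions is exactly $45$.
\end{itemize}

The argument of \cite{FJ21} produces stable monads with the help of Macaulay2
and computes the dimension of each family as a quotient by a group. It then
takes the components of Hartshorne and Ein as known, and uses dimensions,
spectra and semicontinuity to show that the two new families lie in none of them.

Our purpose is to give a simpler proof of these two theorems. We show that,
under a mild condition on a monad, every small deformation of its cohomology
bundle comes from a monad with the same terms. Each family then yields a
component by itself, and there is no specialization between families to exclude.
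For the two families of Fontes and Jardim the condition only asks that the
linear entries of the monad span all linear forms. For Ein's families it is
vacuous. The proof also shows that all eight components are generically smooth
and that the bounds $45$ and $59$ are equalities.

Section \ref{sec:monads} puts the monads in matrix form, Section \ref{sec:def}
proves the criterion, and Section \ref{sec:exist} gives the three matrices. At
that point the eight components and their dimensions are established
(Corollary \ref{eight}). The statements in \cite{FJ21} also say that three of
the families lie \emph{entirely} in the corresponding components. This calls for
an irreducibility argument, which is not given there and which we supply in
Section \ref{sec:irr}. The full statements are Theorems \ref{main6} and
\ref{main8} in Section \ref{sec:moduli}.

The tools are classical. Self-duality of monads is due to Barth and Hulek
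\cite{BH78}. Computing deformations of a bundle from its monad is a standard
method \cite[Chapter II, \S4]{OSS}; Ein \cite{Ein88} proved openness for his
families, and Gulbrandsen \cite{Gu} follows the same strategy on abelian
threefolds. The matrix of \S\ref{ex:ein} is an instance of those in
\cite{Ein88}. That of \S\ref{ex:har} is the matrix of a special instanton bundle
\cite{OS86} with two of the variables squared. The two new families are those
discovered in \cite{FJ21}, but no result of that paper is used below.

We work over an algebraically closed field $k$ of characteristic $0$, and set
$S=k[x,y,z,w]$ and $\OO=\OO_{\PP^3}$.

\section{Self-dual monads for bundles with odd determinant}\label{sec:monads}

Fix integers $s,a\ge1$ and $\bb=(b_1,\dots,b_{s+1})$ with $0\le b_j<a$, and put
$$ A=\OO(a)^{\oplus s},\qquad U=\bigoplus_j\OO(b_j),\qquad
   B=U\oplus U^\vee(-1),\qquad C=A^\vee(-1). $$
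We consider \emph{monads}
\begin{equation}\label{monad}
\mathbf M:\qquad C\xrightarrow{\ \beta\ }B\xrightarrow{\ \alpha\ }A,
\end{equation}
that is, complexes in degrees $-1,0,1$ with $\beta$ injective and $\alpha$
surjective at every point. The cohomology $\E$ is a rank 2 bundle with $c_1=-1$
and $c_2=n:=sa(a+1)-\sum b_j(b_j+1)$. As in \cite{FJ21}, the stable bundles
obtained in this way form the family $\V(a^s;\bb)\subset\BB(-1,n)$. Exponents
denote repetition, and the order of the $b_j$ is immaterial.

Write $\alpha=(P\mid F)$, where $P:U\to A$ and $F:U^\vee(-1)\to A$ are
$s\times(s+1)$ matrices of forms. From \eqref{monad} we get
\begin{equation}\label{coh}
H^0(\E)=\ker H^0(P),\qquad H^1_*(\E)=\coker H^0_*(\alpha).
\end{equation}
In particular, $\E$ is stable exactly when $H^0(P)$ is injective. Let
$Z\subset\Hom(B,A)$ be the locally closed subscheme on which $\alpha$ is
surjective, $H^0(P)$ is injective, and
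\begin{equation}\label{eq}
PF^t-FP^t=0\quad\text{in } H^0(\Lambda^2A(1)).
\end{equation}
Each $\alpha\in Z$ defines a self-dual monad, with
$\beta=\alpha^\dagger:=(F\mid -P)^t$. This gives a morphism $Z\to\BB(-1,n)$.

\begin{Lemma}\label{normal}
The image of $Z$ is $\V(a^s;\bb)$.
\end{Lemma}

\begin{proof}
Let $\E$ be the stable cohomology of a monad \eqref{monad}. The terms are sums
of line bundles and $\Hom(B,C)=\Hom(A,B)=0$. For such monads, morphisms between
the cohomology bundles lift uniquely to morphisms of monads
\cite[Lemma II.4.1.3]{OSS}. So the skew isomorphism $\E\to\E^\vee(-1)$ lifts to
a skew isomorphism $\mathbf M\to\mathbf M^\vee(-1)$. Thus $B$ carries a
nondegenerate skew form with values in $\OO(-1)$, for which $\beta$ is adjoint
to $\alpha$ up to an automorphism of $C$. The summand $U$ is isotropic for
reasons of degree, so the form has matrix
$\left(\begin{smallmatrix}0&G\\-G^t&Q\end{smallmatrix}\right)$ with $G$
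invertible. An automorphism of $B$ makes $G=1$ and $Q=0$, and we may then take
$\beta=\alpha^\dagger$.
\end{proof}

\section{Deformations of regular monads}\label{sec:def}

\begin{defi}
For $\alpha\in Z$, let $N$ be the cokernel of the map of graded $S$-modules
$$ H^0_*(B\otimes A)\longrightarrow H^0_*(\Lambda^2A),\qquad
   v\otimes e\longmapsto\alpha(v)\wedge e. $$
We call $\alpha$, and its monad, \emph{regular} if $N_{-3}=N_1=0$.
\end{defi}

\begin{Theorem}\label{criterion}
Let $\E$ be the cohomology of a regular monad. Then $\V(a^s;\bb)$ contains an
open neighbourhood of $[\E]$ in $\BB(-1,n)$, which is smooth of dimension
\begin{equation}\label{dim}
8n-5+h^0(B\otimes A(-3))-h^0(\Lambda^2A(-3))-h^0(S^2B(-3)).
\end{equation}
\end{Theorem}

\begin{proof}
Let $\ad\E=S^2\E(1)$ be the bundle of traceless endomorphisms. By stability it
has no sections. The tangent space to $\BB(-1,n)$ at $[\E]$ is $H^1(\ad\E)$,
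and Riemann--Roch gives $h^1(\ad\E)-h^2(\ad\E)=8n-5$; see \cite[\S4]{H78}.

Consider the symmetric square $K=(S^2\mathbf M)(1)$. It is the self-dual complex
$$ \Lambda^2C(1)\to C\otimes B(1)\to(S^2B\oplus C\otimes A)(1)
   \to B\otimes A(1)\to\Lambda^2A(1) $$
in degrees $-2,\dots,2$, and its only cohomology is $\ad\E$ in degree $0$. Its
last arrow is the map defining $N$. Since the terms are sums of line bundles,
the spectral sequence
$$ E_1^{p,q}=H^q(K^p(t))\ \Longrightarrow\ H^{p+q}(\ad\E(t)) $$
has only the rows $q=0$ and $q=3$. The one term of the upper row in total degree
at most $1$ is $E_2^{-2,3}$, and it is Serre dual to $N_{-3-t}$. Regularity
therefore gives
\begin{equation}\label{edge}
H^i(\ad\E(t))=H^i\big(\Gamma(K(t))\big)\qquad\text{for } i\le1
\text{ and } t=0,-4,
\end{equation}
where $\Gamma$ denotes the complex of global sections.

Take $t=0$. Self-duality identifies $\mathbf M\otimes\mathbf M(1)$ with
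$\mathcal Hom^\bullet(\mathbf M,\mathbf M)$, so $K$ is a direct summand of the
latter. The sections of $K^1$ become the pairs $(\gamma^\dagger,\gamma)$ with
$\gamma\in\Hom(B,A)$. The differential sends such a pair to
$\alpha\gamma^\dagger+\gamma\alpha^\dagger$, which is the derivative of
\eqref{eq}. This derivative is surjective because $N_1=0$. Hence $Z$ is smooth
at $\alpha$, and $T_\alpha Z$ is the space of $1$-cocycles of $\Gamma(K)$.

The monad of $\alpha+\varepsilon\gamma$ over $k[\varepsilon]/(\varepsilon^2)$ is
a termwise split extension of $\mathbf M$ by itself, with class
$(\gamma^\dagger,\gamma)$. So the Kodaira--Spencer map
$T_\alpha Z\to H^1(\ad\E)$ sends a cocycle to its class, and it is surjective by
\eqref{edge}. As $Z$ is smooth at $\alpha$, it follows that $\BB(-1,n)$ is
smooth at $[\E]$ and that $Z\to\BB(-1,n)$ is smooth, hence open, near $\alpha$.

Now take $t=-4$. The complex $\Gamma(K(-4))$ reduces to
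$$ H^0(S^2B(-3))\to H^0(B\otimes A(-3))\to H^0(\Lambda^2A(-3)). $$
The first map is injective by \eqref{edge}, and the second is surjective because
$N_{-3}=0$. The middle cohomology is $H^1(\ad\E(-4))=H^2(\ad\E)^\vee$. This
computes $h^2(\ad\E)$, and \eqref{dim} follows.
\end{proof}

\section{Existence of regular monads for $c_2=6$ and $c_2=8$}\label{sec:exist}

The eight families we need are listed in Table \ref{table}. They are of three
kinds, and one matrix serves for each kind.

\subsection{Ein monads}\label{ex:ein}
Let $s=1$ and $a>b_1+b_2$. Take
$$ \alpha=(x^{a-b_1},\ y^{a-b_2}\mid z^{a+b_1+1},\ w^{a+b_2+1}). $$
It is surjective, and $\ker P=\OO(b_1+b_2-a)$ has no sections. Since
$\Lambda^2A=0$, both \eqref{eq} and regularity are automatic.

\subsection{Hartshorne monads}\label{ex:har}
Let $a=1$ and $\bb=(0^{s+1})$. Take
$$ P=\begin{pmatrix}x&y&&\\&\ddots&\ddots&\\&&x&y\end{pmatrix}, $$
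and obtain $F$ from $P$ by replacing $x,y$ with $z^2,w^2$ and reversing the
order of the rows. The $(i,j)$ entry of $PF^t$ depends only on $i+j$, so
\eqref{eq} holds. At every point $P$ or $F$ has rank $s$, and the columns of $P$
are independent over $k$. Thus $\alpha\in Z$.

Let $e_1,\dots,e_s$ be the basis of $H^0_*(A)$, and put $e_0=e_{s+1}=0$. The
columns of $P$ are the vectors $xe_i+ye_{i-1}$, so in $N$ we have
$$ x\,e_i\wedge e_j=-y\,e_{i-1}\wedge e_j=x\,e_{i-1}\wedge e_{j+1}
   \qquad(1\le i\le s+1,\ 0\le j\le s). $$
For $i>j$, iteration gives $x\,e_i\wedge e_j=x\,e_j\wedge e_i$. Hence $xN=0$,
and then $yN=0$. In the same way the columns of $F$ give $z^2N=w^2N=0$, so every
cubic kills $N$. Since $N$ is generated in degree $-2$, the monad is regular.

\subsection{Fontes--Jardim monads}\label{ex:fj}
Let $s=a=2$ and $\bb=(1,1,2-r)$, where $r=1$ or $2$. Take
$$ \alpha=\left(\begin{array}{ccc|ccc}
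x&y&0&w^4&-zw^3&z^{5-r}\\
z&w&x^r&x^{r-1}z^{5-r}&0&y^{5-r}
\end{array}\right). $$
Both off-diagonal entries of $PF^t$ equal $x^rz^{5-r}$, so \eqref{eq} holds. The
vanishing of the minors on the columns $(1,3)$, $(1,6)$, $(2,6)$, $(2,4)$ forces
in turn $x=0$, $z=0$, $y=0$, $w=0$, so $\alpha$ is surjective. Every syzygy of
$P$ is a multiple of $(x^ry,\,-x^{r+1},\,xw-yz)$, because these forms have no
common factor. The first coordinate of a section of $U$ is linear, so $H^0(P)$
is injective. Finally, $N=k(4)$ because $x,y,z,w$ are entries of $\alpha$. Hence
the monad is regular.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$&family&$h^0(B\otimes A(-3))$&$h^0(\Lambda^2A(-3))$&$h^0(S^2B(-3))$&$\dim$\\
\hline\hline
6&$\V(1^3;0^4)$&0&0&0&43\\
6&$\V(2;0^2)$&0&0&0&43\\
6&$\V(3;0,2)$&11&0&4&50\\
6&$\V(2^2;1^3)$&6&4&0&45\\ \hline
8&$\V(1^4;0^5)$&0&0&0&59\\
8&$\V(3;1^2)$&8&0&0&67\\
8&$\V(4;0,3)$&40&0&21&78\\
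8&$\V(2^2;0,1^2)$&4&4&0&59\\ \hline
\end{tabular}
\medskip
\caption{The eight families and the values of formula \eqref{dim}.}\label{table}
\end{table}

\begin{cor}\label{eight}
Each family in Table \ref{table} contains a dense open subset of a generically
smooth irreducible component of $\BB(-1,n)$, of the dimension shown. The
families are pairwise disjoint, so these components are distinct.
\end{cor}

\begin{proof}
Apply Theorem \ref{criterion} to the matrices above. By \eqref{coh}, the first
nonzero piece of $H^1_*(\E)$ has degree $-a$ and dimension $s$. For each $n$,
the four pairs $(a,s)$ in the table are different.
\end{proof}

\section{Irreducibility of the families}\label{sec:irr}

This section is needed only to show that the components just found contain every
member of the families. For $s=1$ that is clear, since $Z$ is open in an affine
space. For $s=2,3$ we use the fact that \eqref{eq} is linear in $F$.

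\begin{Lemma}\label{count}
Let $\Pi\subset\Hom(U,A)$ be an open set containing the image of
$Z\ne\emptyset$. Let $X$ be the set of pairs $(P,\xi)$, where $P\in\Pi$ and
$\xi$ is a nonzero linear form on $H^0(\Lambda^2A(1))$ that kills $PF^t-FP^t$
for every $F$. If $\dim X<\dim\Pi$, then $Z$ is irreducible.
\end{Lemma}

\begin{proof}
Every component of $Z$ has dimension at least
$d=\dim\Hom(B,A)-h^0(\Lambda^2A(1))$. Let $\Pi_c$ be the locus where
$F\mapsto PF^t-FP^t$ has a cokernel of dimension $c$. For $c>0$ we have
$\dim\Pi_c+c\le\dim X<\dim\Pi$, so the part of $Z$ over $\Pi_c$ has dimension
less than $d$. The part over $\Pi_0$ is therefore dense, and it is open in a
vector bundle over $\Pi_0$.
\end{proof}

We identify $S_d^\vee$ with the forms of degree $d$ in the dual variables, on
which $S$ acts by differentiation. For such a form $g$, put
$g^\perp=\{l\in S_1: lg=0\}$ and $m(g)=\dim S_1g=4-\dim g^\perp$. Thus $m(g)$ is
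the number of variables on which $g$ really depends. The forms with $m(g)=m$
depend on $m(4-m)+\binom{m+d-1}{d}$ parameters.

\begin{prop}\label{irr2}
The families $\V(2^2;1^3)$ and $\V(2^2;0,1^2)$ are irreducible.
\end{prop}

\begin{proof}
Order $\bb$ as in \S\ref{ex:fj}, and let $\alpha\in Z$. Suppose that the first
two columns of $P$ vanish on a plane $H$. By \eqref{eq}, the third columns of
$P$ and $F$ then take values on $H$ in one invertible subsheaf
$\OO_H(2-t)\subset A|_H$, with $t\ge0$. So $\alpha$ induces a surjection
$\OO_H(-t)\oplus\OO_H(-4)^{\oplus2}\to\OO_H^{\oplus2}$. Its kernel is a line
bundle, so its source has $c_2=0$. But the source has $c_2=8t+16$, a
contradiction.

We may therefore take for $\Pi$ the set where the entries of the first two
columns span at least two dimensions. If $(P,\xi)\in X$, then $\xi$ is a quintic
killed by all six entries of $P$, so $m=m(\xi)$ is $1$ or $2$. Such quintics
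depend on $4$ or $10$ parameters, fewer than $6m$ in both cases. Given $\xi$,
each entry of $P$ satisfies at least $m$ independent linear conditions. (For a
quadratic entry, recall that a quintic whose second derivatives are all
proportional is a fifth power.) Hence $\dim X<\dim\Pi$, and Lemmas \ref{count}
and \ref{normal} apply.
\end{proof}

\begin{prop}\label{irr3}
The family $\V(1^3;0^4)$ is open in $\BB(-1,6)$ and irreducible.
\end{prop}

\begin{proof}
Beilinson's theorem \cite{Be78} presents any bundle $\E$ as the cohomology of a
complex with $i$-th term
$\bigoplus_pH^{i+p}(\E\otimes\Omega^p(p-1))\otimes\OO(1-p)$. Together with
Bott's formula, it shows that $[\E]\in\BB(-1,6)$ lies in $\V(1^3;0^4)$ if and
only if, for $p=0,1,2,3$, the bundle $\E\otimes\Omega^p(p-1)$ has cohomology
only in degree $1,1,2,2$ respectively. This condition is open.

For irreducibility we apply Lemma \ref{count} to the $48$-dimensional set $\Pi$
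of matrices whose four columns are independent over $k$. Now $\xi$ is a triple
of cubics $(g_1,g_2,g_3)$, and $(P,\xi)\in X$ means that the columns of $P$ lie in
$$ L=\{(l_1,l_2,l_3)\in S_1^{\oplus3}: l_ig_j=l_jg_i\text{ for all }i,j\}. $$
Let $\Sigma$ be an irreducible component of the locus of $\xi\ne0$ with
$\dim L=\kappa$, where $\kappa\ge4$. We must prove that $\dim\Sigma+4\kappa<48$.

Take $\xi\in\Sigma$ general. Since $\Sigma$ is $\mathrm{GL}_3$-invariant,
$m=m(g_1)$ is the largest value of $m(g)$ on the span of the $g_i$. The cubic
$g_1$ depends on at most $d_m=4,8,13,20$ parameters for $m=1,2,3,4$. Let $\rho$
be the rank of the first projection $L\to S_1$. Its kernel consists of the
triples $(0,l_2,l_3)$ with $l_2,l_3\in g_1^\perp$ and $l_2g_3=l_3g_2$, so
$$ \kappa\le\rho+8-2m. $$

\emph{Suppose that $\rho=4$.} Then $g_2$ and $g_3$ lie in the space $T$ of
cubics $g$ with $S_1g\subset S_1g_1$. A form in at most four variables with
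identically zero Hessian is a cone \cite{GN}. Applying this to $g_1$ in its $m$
variables, we find $u\in S_1$ with $(ug_1)^\perp=g_1^\perp$. The map
$T\to S_1g_1$, $g\mapsto ug$, is injective. Indeed, if $ug=0$ and $lg=l'g_1$,
then $l'ug_1=0$, so $lg=0$; this holds for every $l\in S_1$. Hence
$$ \dim\Sigma+4\kappa\le d_m+2m+4(12-2m)<48. $$

\emph{Suppose that $\rho\le3$.} Then $m\ne4$, because $\kappa\ge4$. Also
$m\ne1$, because otherwise the $g_i$ are proportional and $\rho=4$. Let
$g\in\{g_2,g_3\}$ and $l\in g_1^\perp$. By the maximality of $m$, the form $l$
extends to a power series $l-\varepsilon v+\varepsilon^2v'+\cdots$ that kills
$g_1+\varepsilon g$. Therefore
$$ lg=vg_1,\qquad vg=v'g_1,\qquad v^2g_1=lvg=lv'g_1=0. $$
So either $lg=0$, or $v$ defines a singular point of the cubic
$\{g_1=0\}\subset\PP(S_1/g_1^\perp)=\PP^{m-1}$. There are three cases.

\begin{enumerate}
\item $m=2$, so that $\kappa\le7$. The map $l\mapsto lg$ on $g_1^\perp$
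determines $g$ up to $4$ parameters. If $g_1$ has distinct roots, this map is
zero and $\dim\Sigma\le8+2\cdot4$. If $g_1$ has a double root $v$, the map takes
values in $k\,vg_1$ and $\dim\Sigma\le7+2\cdot6$. Thus
$\dim\Sigma+4\kappa\le47$.

\item $m=3$, $g_1^\perp=kl$, and $l$ does not kill both $g_2$ and $g_3$; say
$lg_2\ne0$. The kernel of $L\to S_1$ has dimension at most $1$, so $\kappa=4$.
The plane cubic $g_1$ is reduced, so it has finitely many singular points $v$.
The data $lg_2\in k\,vg_1$ and $vg_2\in S_1g_1$ determine $g_2$ up to $4$
parameters, so $g_2$ depends on at most $1+3+4=8$. The same holds for $g_3$,
unless $lg_3=0$, when it depends on at most $10$. Thus
$\dim\Sigma+4\kappa\le13+8+10+16=47$.

\item $m=3$, $g_1^\perp=kl$, and $l$ kills every $g_i$. Then $\kappa\le5$. Since
$\kappa\ge4$, some element of $L$ is nonzero in $(S_1/kl)^{\oplus3}$. As a
$3\times3$ matrix it has rank $3$, $2$ or $1$, and up to a scalar it depends on
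$8$, $7$ or $4$ parameters. In suitable bases $l=w$ and this element is
$(x,y,z)$, $(x,y,0)$ or $(x,0,0)$. The equations $l_ig_j=l_jg_i$ then leave
$15$, $14+1$ or $10+4+4$ parameters for $\xi$. (In the first two cases
$(g_1,g_2,g_3)$, respectively $(g_1,g_2)$, are partial derivatives of one
ternary quartic.) With $3$ parameters for $kl$ we get $\dim\Sigma\le26$, so
$\dim\Sigma+4\kappa\le46$.\qedhere
\end{enumerate}
\end{proof}

\section{The moduli spaces $\BB(-1,6)$ and $\BB(-1,8)$}\label{sec:moduli}

The next two statements contain \cite[Theorem 18]{FJ21} and
\cite[Theorem 20]{FJ21} respectively.

\begin{Theorem}\label{main6}
The following are four distinct, generically smooth irreducible components of
$\BB(-1,6)$:
\begin{enumerate}
\item the Hartshorne component $M_1=\overline{\V(1^3;0^4)}$, of dimension $43$,
in which $\V(1^3;0^4)$ is open;
\item the Ein components $M_2=\overline{\V(2;0^2)}$ and
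$M_3=\overline{\V(3;0,2)}$, of dimensions $43$ and $50$;
\item the component $M_4=\overline{\V(2^2;1^3)}$, of dimension $45$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Each family is irreducible by Section \ref{sec:irr}, so its closure is the
component given by Corollary \ref{eight}. The openness in (1) is part of
Proposition \ref{irr3}.
\end{proof}

\begin{Theorem}\label{main8}
The scheme $\BB(-1,8)$ has generically smooth irreducible components of
dimensions $59$, $67$ and $78$, whose general points lie in $\V(1^4;0^5)$,
$\V(3;1^2)$ and $\V(4;0,3)$ respectively. The closure of $\V(2^2;0,1^2)$ is a
fourth component. It is generically smooth of dimension $59$, and its general
point lies in none of those three families.
\end{Theorem}

\begin{proof}
Combine Corollary \ref{eight} with Proposition \ref{irr2}.
\end{proof}

\begin{Remark}
The classification of spectra and monads in \cite{FJ21} is neither used nor
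reproved here. Concerning the spectrum excluded in
\cite[Proposition 17]{FJ21}, see the later paper \cite{FJ26}, which realizes
the spectra $\{-2^{j-1},-1,0,1^{j-1}\}$ for $j\ge4$. We do not claim that the
lists of components above are complete.
\end{Remark}

\end{document}
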